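\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dgw}[1]{d_{\mathrm{GW}_{#1}}}
\newcommand{\dha}{d_{\mathrm{H}}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\CVP}{\mathrm{GapCVP}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Approximation Threshold of the\\ Gromov-Hausdorff Distance is Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gromov-Hausdorff and Gromov-Wasserstein distances are standard ways of comparing two datasets. They are NP-hard to compute, and efficient algorithms with guarantees have been confined to special classes of spaces. We determine the exponent of the best approximation factor for arbitrary $n$-point metric spaces, under a standard assumption on lattice problems.

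We give a $4n^2$-approximation algorithm for the Gromov-Hausdorff distance. It runs in polynomial time with a graph isomorphism oracle, and hence in quasi-polynomial time. The algorithm clusters both spaces at a common scale and compares the resulting sketches. For metric measure spaces whose masses are multiples of $1/n$, we obtain a $3n^2$-approximation of both versions of the $p$-Gromov-Wasserstein distance, for all $p$ at once.

We then show that an $n^{2-\epsilon}$-approximation of any of these distances would approximate the closest vector problem within a polynomial factor. This holds even for subsets of Euclidean space. For metric trees the same conclusion holds at $n^{1-\epsilon}$, and at $n^{1/2-\epsilon}$ for unit edge lengths. These bounds match the algorithm of Agarwal, Fox, Nath, Sidiropoulos and Wang.
\end{abstract}

\tableofcontents

\section{Introduction and overview of our results}

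Shapes, networks and point clouds often come without a common coordinate system, so two of them can be compared only through their internal distances. The Gromov-Hausdorff distance and its measure-theoretic relatives do this by searching for the best alignment. The search is computationally hard, and in practice it is carried out by heuristics. This raises a basic question: how close to the true distance can an efficient algorithm be guaranteed to come? Our answers are collected in Figure \ref{fig:summary}.

\begin{figure}[h]
\centering
\begin{tabular}{llll}
\hline
Input & Distance & Achievable factor & Lattice-hard factor\\
\hline
$n$-point metric spaces & $\dgh$ & $4n^2$ (Theorem \ref{thm:gh}) & $n^{2-\epsilon}$ (Theorem \ref{thm:hard})\\
uniform $n$-point mm-spaces & $\dgw{p}$, $\zeta_p$ & $3n^2$ (Theorem \ref{thm:gw}) & $n^{2-\epsilon}$ (Theorem \ref{thm:hard})\\
metric trees & $\dgh$ & $O(n)$ \cite{AFN} & $n^{1-\epsilon}$ (Theorem \ref{thm:trees})\\
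trees with unit edges & $\dgh$ & $O(\sqrt n)$ \cite{AFN} & $n^{1/2-\epsilon}$ (Theorem \ref{thm:trees})\\
\hline
\end{tabular}
\caption{Upper and lower bounds. The first two algorithms take quasi-polynomial time.}\label{fig:summary}
\end{figure}

\paragraph{Approximating the distances.}
Agarwal, Fox, Nath, Sidiropoulos and Wang \cite{AFN} and Schmiedl \cite{Schm} proved that approximating the Gromov-Hausdorff distance within a factor below $3$ is NP-hard. This is the strongest published inapproximability bound that we know. On the positive side, \cite{AFN} gives a polynomial time $O(n)$-approximation for metric trees with $n$ vertices, which improves to $O(\sqrt n)$ for unit edge lengths. There are parameterized algorithms for trees \cite{TW} and for ultrametric spaces \cite{MSW}, and constant factor approximations on the line \cite{MVW} and in the plane \cite{Maj}. Exact computation of the $p$-Gromov-Wasserstein distance is NP-hard for every $p$ \cite{BGP}. For general spaces, we know of no earlier subexponential time algorithm whose factor depends on $n$ alone.

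\paragraph{Sketching and clustering.}
M\'emoli, Sidiropoulos and Singhal \cite{MSS} proved that approximating a metric space by a $k$-point space (sketching) is equivalent to partitioning it into $k$ blocks of small diameter (clustering). They pass from a clustering to a sketch through the \emph{Hausdorff map}, which turns each block into a point and records the Hausdorff distances between blocks. Their concern is the simplification of a single space.

We apply this map to two spaces at once. Suppose that an unknown alignment with error $\delta$ matches the blocks of one space to the blocks of the other. Then the two sketches agree up to $\delta$, however large the blocks are. After rounding they become exactly isomorphic, and a graph isomorphism test finds an alignment. To obtain matching blocks we use single linkage clustering, whose Gromov-Hausdorff stability is due to Carlsson and M\'emoli \cite{CM}. For ultrametric spaces, comparison through quotients appears in \cite{MSW}.

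\paragraph{Why the exponent is two.}
The rounding step loses a factor $n^2$ because there are about $n^2$ distances, and they may form one long chain with small gaps. To show that this loss is necessary, take cyclic groups of coprime orders $Q_1,Q_2\approx\sqrt q$, where $q=Q_1Q_2$. Together they have about $\sqrt q$ points, but the \emph{pairs} with one point in each group form a cycle of length $q$. Assigning slowly varying distances to these pairs lets $\sqrt q$ points measure the size of an integer modulo $q$.

We tie such integers together by linear equations, using a modular form of the gadgets of Cai, F\"urer and Immerman \cite{CFI}. An alignment with small error then becomes a short solution of a linear system. Analogues of lattice problems for permutation groups were studied by Arvind and Joglekar \cite{AJ}.

\subsection{Our results in the case of metric spaces}

\begin{definition}[\textbf{Gromov-Hausdorff distance}]
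A correspondence between compact metric spaces $X$ and $Y$ is a set $R\subseteq X\times Y$ that projects onto both factors. We write
$$\dis(R):=\sup_{(x,y),(x',y')\in R}|d_X(x,x')-d_Y(y,y')|,\qquad \dgh(X,Y):=\frac12\inf_R\dis(R).$$
\end{definition}

Finite spaces are given by rational distance matrices. A \emph{$\rho$-approximation} of a quantity $d$ is a number in $[d,\rho d]$. We use the theorem of Babai \cite{Bab16} that isomorphism of $m$-vertex graphs can be decided in \emph{quasi-polynomial} time, that is, in time $\exp((\log m)^{O(1)})$.

\begin{theorem}[Approximation for metric spaces]\label{thm:gh}
Given metric spaces $X,Y$ with at most $n$ points each, one can compute a correspondence $R$ with
$$\tfrac12\dis(R)\le 4n^2\,\dgh(X,Y)$$
in deterministic polynomial time with a graph isomorphism oracle, and hence in quasi-polynomial time.
\end{theorem}

\begin{Remark}
An approximation with any finite factor decides whether two spaces are isometric, and so it solves graph isomorphism \cite{AFN}. Thus computing a $4n^2$-approximation of $\dgh$ is polynomial time equivalent to graph isomorphism.
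\end{Remark}

\subsection{Our results in the case of metric measure spaces}

An \emph{mm-space} is here a finite metric space with a fully supported probability measure. There are two Gromov-Wasserstein distances, due to M\'emoli \cite{Mem} and to Sturm \cite{Stu}.

\begin{definition}[\textbf{Gromov-Wasserstein distances}]
For mm-spaces $X,Y$ and $1\le p\le\infty$, let
$$\dgw{p}(X,Y):=\frac12\inf_\mu\|d_X-d_Y\|_{L^p(\mu\otimes\mu)},\qquad \zeta_p(X,Y):=\inf_{\mu,d}\|d\|_{L^p(\mu)}.$$
Here $\mu$ ranges over the couplings of the two measures, and $d$ over the pseudometrics on $X\sqcup Y$ that extend $d_X$ and $d_Y$.
\end{definition}

If $R$ is the support of a coupling, then
\begin{equation}\label{eq:chain}
\dgw{1}(X,Y)\le\dgw{p}(X,Y)\le\zeta_p(X,Y)\le\tfrac12\dis(R).
\end{equation}
These inequalities are standard \cite{Mem}. The first is Jensen's inequality. The second follows from $|d_X(x,x')-d_Y(y,y')|\le d(x,y)+d(x',y')$. For the third, take
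$$d(x,y)=\tfrac12\dis(R)+\min_{(x',y')\in R}\big(d_X(x,x')+d_Y(y',y)\big).$$

\begin{theorem}[Approximation for mm-spaces]\label{thm:gw}
Let $X,Y$ be mm-spaces whose masses are multiples of $1/n$, with $n$ given in unary. In deterministic polynomial time with a graph isomorphism oracle, one can compute a coupling whose support $R$ satisfies
$$\tfrac12\dis(R)\le 3n^2\,\dgw{1}(X,Y).$$
In particular, $\frac12\dis(R)$ is a $3n^2$-approximation of $\dgw{p}(X,Y)$ and of $\zeta_p(X,Y)$ for all $1\le p\le\infty$.
\end{theorem}

\subsection{Impossibility results}

\begin{definition}[\textbf{Closest vector problem}]
An instance of $\CVP_\gamma$ consists of a basis of a full rank lattice $\mathcal L\subseteq\Z^N$, a target $t\in\Z^N$ and a rational $r>0$. The task is to distinguish $\dist(t,\mathcal L)\le r$ from $\dist(t,\mathcal L)>\gamma(N)\,r$, where distances are Euclidean.
\end{definition}

\begin{theorem}[General spaces]\label{thm:hard}
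Fix $\epsilon>0$, and let $\mathbf d$ be one of $\dgh$, $\dgw{p}$ and $\zeta_p$, where $1\le p\le\infty$. For some polynomially bounded $\gamma$, the problem $\CVP_\gamma$ reduces in deterministic polynomial time to computing an $n^{2-\epsilon}$-approximation of $\mathbf d$ between two $n$-point spaces. These spaces carry uniform measures, have integer distances of size $n^{O(1)}$, and embed isometrically in Euclidean space.
\end{theorem}

As in \cite{AFN}, a \emph{metric tree} is a finite tree with positive edge lengths, regarded as a geodesic space that includes the interior points of its edges.

\begin{theorem}[Metric trees]\label{thm:trees}
Fix $0<\epsilon<\frac12$. For some polynomially bounded $\gamma$, the problem $\CVP_\gamma$ reduces in deterministic polynomial time to computing an $n^{1-\epsilon}$-approximation of $\dgh$ between metric trees with at most $n$ vertices. For trees with unit edge lengths, the same holds with the factor $n^{1/2-\epsilon}$.
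\end{theorem}

Combining the upper and lower bounds gives our main result.

\begin{corollary}[The threshold]\label{cor:main}
Assume that $\CVP_\gamma$ has no quasi-polynomial time algorithm for any polynomially bounded $\gamma$. Then the least $c$ for which $\dgh$ has a quasi-polynomial time $O(n^c)$-approximation is $2$ for finite metric spaces, $1$ for metric trees, and $\frac12$ for trees with unit edges. It is also $2$ for $\dgw{p}$ and $\zeta_p$ on pairs of uniform $n$-point mm-spaces.
\end{corollary}

\begin{Remark}
These lower bounds are not NP-hardness results. For $\gamma$ above a constant multiple of $\sqrt N$, the problem $\CVP_\gamma$ lies in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{AR}. The assumption is nevertheless a standard one. The approximate shortest vector problem reduces to $\CVP_\gamma$ with the same factor and dimension \cite{GMSS}, and its hardness for polynomial factors is the usual foundation of lattice cryptography \cite{MR}.
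\end{Remark}

\subsection{Organization}
Sections \ref{sec:ms} and \ref{sec:mm} contain the two algorithms. Section \ref{sec:lattice} converts the closest vector problem into a question about sparse linear systems. Section \ref{sec:imposs} encodes these systems first in finite spaces and then in trees. Section \ref{sec:disc} lists the questions that remain.

\section{The case of metric spaces}\label{sec:ms}

In this section we prove Theorem \ref{thm:gh}. We first find clusterings that every good correspondence respects, and then compare their sketches.

\begin{definition}[\textbf{Hausdorff map} \cite{MSS}]
For a partition $P$ of a finite metric space $X$, let $\mathcal H(P)$ be the set of blocks of $P$ with the metric
$$\dha(B,B'):=\max\Big\{\max_{x\in B}\dist(x,B'),\ \max_{x'\in B'}\dist(x',B)\Big\}.$$
\end{definition}

The next lemma is the direction of the duality in \cite{MSS} that leads from clusterings to sketches. We include its short proof.

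\begin{lemma}[\cite{MSS}]\label{lem:haus}
Let $B,B'\subseteq X$ have diameter at most $\eta$. Then $|d_X(x,x')-\dha(B,B')|\le\eta$ for all $x\in B$ and $x'\in B'$.
\end{lemma}

\begin{proof}
We have $d_X(x,x')\le\dist(x,B')+\eta\le\dha(B,B')+\eta$. Conversely, every point of $B$ is within $d_X(x,x')+\eta$ of $x'$, and every point of $B'$ is within the same distance of $x$.
\end{proof}

\subsection{Clustering two spaces at a common scale}

\begin{definition}[\textbf{Stable scale}]
For $\theta\ge0$, let $P_X(\theta)$ be the partition of $X$ into the components of the graph that joins points at distance at most $\theta$. Given $\delta\ge0$, let $j\ge0$ be the least integer such that
$$P_X(j\delta)=P_X((j+1)\delta)\quad\text{and}\quad P_Y(j\delta)=P_Y((j+1)\delta).$$
We call $j\delta$ the $\delta$-stable scale of $X$ and $Y$.
\end{definition}

Each of the first $j$ steps lowers the total number of blocks. Hence $j$ exists, and
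\begin{equation}\label{eq:j}
j\le |X|+|Y|-|P_X(j\delta)|-|P_Y(j\delta)|.
\end{equation}
The following lemma says that at the stable scale, a correspondence descends to a bijection between the sketches with no additional error.

\begin{lemma}\label{lem:stable}
Let $|X|,|Y|\le n$, let $R$ be a correspondence with $\dis(R)\le\delta$, and let $\theta$ be the $\delta$-stable scale. Then there is a bijection $\sigma:P_X(\theta)\to P_Y(\theta)$ such that
$$|\dha(B,B')-\dha(\sigma B,\sigma B')|\le\delta\qquad\text{for all }B,B'\in P_X(\theta).$$
If $k=|P_X(\theta)|$, then every block of either partition has diameter at most $2(n-k)^2\delta$.
\end{lemma}

\begin{proof}
Call $x$ and $y$ \emph{partners} if $(x,y)\in R$. Let $(x,y),(x',y')\in R$, with $x,x'$ in the same block. Join $x$ to $x'$ by a chain of one or more steps of length at most $\theta$. Choosing partners gives a chain from $y$ to $y'$ with steps of length at most $\theta+\delta$. Thus $y,y'$ lie in the same block of $P_Y(\theta+\delta)=P_Y(\theta)$. The same holds with $X$ and $Y$ exchanged. So there is a bijection $\sigma$ of blocks with $R\subseteq\bigcup_B B\times\sigma B$.

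Let $x\in B$ have partner $y\in\sigma B$. Choose $y'\in\sigma B'$ with $d_Y(y,y')\le\dha(\sigma B,\sigma B')$, and a partner $x'\in B'$ of $y'$. Then $d_X(x,x')\le\dha(\sigma B,\sigma B')+\delta$. Exchanging $B$ with $B'$, and then $X$ with $Y$, proves the inequality.

Finally, \eqref{eq:j} gives $\theta\le2(n-k)\delta$. A block has at most $n-k+1$ points, so its diameter is at most $(n-k)\theta$.
\end{proof}

\subsection{Comparing the sketches}

We use the standard fact that an isomorphism between edge-colored complete graphs can be found, when one exists, in polynomial time with a graph isomorphism oracle.

\begin{proof}[Proof of Theorem \ref{thm:gh}]
The number $2\dgh(X,Y)$ is one of the at most $n^4$ values $|d_X(x,x')-d_Y(y,y')|$. For each such value $\delta$ we do the following.
\begin{enumerate}
\item Compute the $\delta$-stable scale $\theta$ and the sketches $\mathcal H(P_X(\theta))$ and $\mathcal H(P_Y(\theta))$. Discard $\delta$ unless they have the same cardinality $k$.
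\item Sort the nonzero distances of both sketches into a single list. Cut the list wherever two consecutive values differ by more than $\delta$. Color each pair of blocks by the piece of the list that contains its distance.
\item If there is a color-preserving bijection $\tau$ between the sketches, record the correspondence $R_\delta=\bigcup_B B\times\tau B$.
\end{enumerate}
We return the recorded correspondence of least distortion.

Consider $\delta=2\dgh(X,Y)$. Two values that differ by at most $\delta$ receive the same color. So the bijection of Lemma \ref{lem:stable} preserves colors, and step 3 finds some $\tau$. The list has at most $k(k-1)$ entries, so two values of the same color differ by at most $k^2\delta$. Applying Lemma \ref{lem:haus} in $X$ and in $Y$, we get
\[\dis(R_\delta)\le 2(n-k)^2\delta+k^2\delta+2(n-k)^2\delta\le4n^2\delta.\qedhere\]
\end{proof}

\begin{Remark}
The Hausdorff map is what makes the two quadratic losses add. If the sketches were formed from arbitrary representatives of the blocks, the block diameters would enter the threshold in step 2 and the losses would multiply.
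\end{Remark}

\section{The case of metric measure spaces}\label{sec:mm}

In this section we prove Theorem \ref{thm:gw}. List the points of $X$ as $x_1,\dots,x_n$, repeating a point of mass $m/n$ exactly $m$ times, and list the points of $Y$ as $y_1,\dots,y_n$ in the same way. For permutations $\sigma,\tau$ of $\{1,\dots,n\}$, define the matrices
$$D_{ij}:=d_X(x_i,x_j),\qquad E^{\sigma,\tau}_{ij}:=d_Y(y_{\sigma(i)},y_{\tau(j)}).$$
For an $n\times n$ matrix $F$, put $\|F\|:=n^{-2}\sum_{i,j}|F_{ij}|$.

We first replace couplings by permutations, at the cost of a factor $3$. Pikhurko \cite{Pik} proved the corresponding statement for the edit distance between graphs.

\begin{lemma}\label{lem:perm}
Some permutation $\sigma$ satisfies $\|D-E^{\sigma,\sigma}\|\le6\,\dgw{1}(X,Y)$.
\end{lemma}

\begin{proof}
Spread an optimal coupling evenly over the repeated points and multiply it by $n$. The result is doubly stochastic, so by Birkhoff's theorem it is the mean of a random permutation matrix. Let $\sigma,\tau,\rho$ be independent copies of this permutation. By independence, $\mathbb E\|D-E^{\sigma,\tau}\|=2\dgw{1}(X,Y)$. Permuting rows preserves the norm, so $\|E^{\sigma,\tau}-E^{\sigma,\sigma}\|=\|E^{\rho,\tau}-E^{\rho,\sigma}\|$. Therefore
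$$\|D-E^{\sigma,\sigma}\|\le\|D-E^{\sigma,\tau}\|+\|E^{\rho,\tau}-D\|+\|D-E^{\rho,\sigma}\|.$$
Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gw}]
After scaling, all distances are integers. Let $\sigma$ be as in Lemma \ref{lem:perm}, and put
$$S:=\sum_{i<j}|D_{ij}-E^{\sigma,\sigma}_{ij}|\le3n^2\dgw{1}(X,Y).$$
Let $w$ be the least member of $\{1,2,4,\dots\}$ that exceeds $S$, so that $w-1\le2S$. For a real number $s$, give a pair of indices at distance $v$ the color $\lfloor(v-s)/w\rfloor$.

The shifts $s\in[0,w)$ that give different colors to $v$ and $v'$ have measure at most $|v-v'|$. Since $S<w$, there is a shift for which $\sigma$ preserves all colors. We may increase $s$ until it is first congruent modulo $w$ to a distance of $X$ or $Y$, since this changes no color. Adding a multiple of $w$ to $s$ only renames the colors. We may therefore take $s$ to be one of the distances.

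There are thus polynomially many pairs $(w,s)$ to try. For each of them we look for a color-preserving permutation $\tau$, and we keep the one for which $R=\{(x_i,y_{\tau(i)})\}_i$ has least distortion. The set $R$ is the support of the coupling that gives mass $1/n$ to each listed pair. For the pair $(w,s)$ found above, integers of the same color differ by at most $w-1$. Hence $\dis(R)\le2S$, as required. The last assertion follows from \eqref{eq:chain}.
\end{proof}

\section{Relating closest vectors and sparse linear systems}\label{sec:lattice}

Both impossibility results start from the following normal form. Its size depends on the dimension $N$ but not on the approximation factor. This will allow us to make the factor much larger than the size.

\begin{definition}[\textbf{Sparse system}]
A sparse system is an equation $A\xi=e_1$ in $\xi\in\Z^K$, where $e_1=(1,0,\dots,0)$ and $A\in\{0,\pm1\}^{M\times K}$ has no zero column and has between one and three nonzero entries in each row. The \emph{height} of a solution is $\|\xi\|_\infty$.
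\end{definition}

\begin{lemma}\label{lem:sparse}
From an instance $(\mathcal L,t,r)$ of dimension $N$, one can compute in polynomial time a sparse system with $M,K=O(N^4)$ and an integer $\beta=O(N^2)$, $\beta\ge1$, such that:
\begin{enumerate}
\item If $\dist(t,\mathcal L)\le r$, then there is a solution of height at most $\beta$.
\item If there is a solution of height at most $h$, then $\dist(t,\mathcal L)\le5h\sqrt N\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algorithm of \cite{LLL} finds a basis $b_1,\dots,b_N$ whose Gram-Schmidt vectors satisfy
$$b_i=b_i^*+\sum_{l<i}\mu_{il}b_l^*,\qquad|\mu_{il}|\le\tfrac12,\qquad\|b_i^*\|^2\le2\|b_{i+1}^*\|^2.$$
After subtracting a lattice vector, as in the nearest plane algorithm \cite{Bab86}, we have $t=\sum_i t_ib_i^*$ with $|t_i|\le\frac12$. Let $J$ be the largest index with $\|b_J^*\|\le2r$, and $I\le J$ the largest index with $\|b_I^*\|\le2^{-N}r$. Either is $0$ if no such index exists. For $i\le J$ we have $\|b_i\|\le\sqrt N\,2^{N/2+1}r\le2^{N+1}r$.

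\emph{Bounding the coefficients.} Suppose that $\|\sum_i x_ib_i-t\|\le r$ for some $x\in\Z^N$. The coefficient of $b_i^*$ in this vector is
$$c_i=x_i+\sum_{l>i}\mu_{li}x_l-t_i.$$
For $i>J$ we have $|c_i|<\frac12$, so $x_i=0$ by downward induction. For $i>I$ we have $|c_i|\le2^N$. Choose $x_I,\dots,x_1$ afresh, in this order, so that $|c_i|\le\frac12$ for $i\le I$. The other $c_i$ do not change. Since $\|b_i^*\|\le2^{-N/2}r$ for $i\le I$, the new lattice vector is within $2r$ of $t$. Moreover $|x_i|\le2^{N+1}+\frac12\sum_{l>i}|x_l|$, which gives $|x_i|\le2^{N+1}(3/2)^{N-i}$.

Write $B$ for the matrix with columns $b_1,\dots,b_J$. We have shown that if $\dist(t,\mathcal L)\le r$, then some $x\in\Z^J$ satisfies
\begin{equation}\label{eq:x}
\|x\|_\infty<2^{2N+1}\quad\text{and}\quad\|Bx-t\|\le2r.
\end{equation}
This implies $\|t\|\le2^{4N+3}r$. If $\|t\|$ is larger, we output the unsolvable system $\xi_1=1$, $\xi_1=0$ and stop.

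\emph{Rounding.} Let $\eta=2^{-3N-1}r$. Obtain $B'$ and $t'$ by rounding the entries of $B/\eta$ and $t/\eta$ to nearest integers. These integers have $O(N)$ bits. If $h\ge1$ and $\|x\|_\infty\le h2^{2N+1}$, then
\begin{equation}\label{eq:round}
\|\eta(B'x-t')-(Bx-t)\|_\infty\le\tfrac\eta2\big(Nh2^{2N+1}+1\big)\le hr.
\end{equation}
Consider the equations $B'x-z=t'$, and substitute
$$x_i=\sum_{l=0}^{2N}2^lx_{il},\qquad z_i=\sum_{l=0}^{3N+2}2^lz_{il}.$$
This gives $N$ equations with $O(N)$-bit coefficients in $K_0=O(N^2)$ integer unknowns $x_{il},z_{il}$. If \eqref{eq:x} holds, then \eqref{eq:round} gives $\|B'x-t'\|_\infty\le3r/\eta<2^{3N+3}$, so there is a solution with entries in $\{0,\pm1\}$. Conversely, a solution with entries of absolute value at most $h$, where $h\ge1$, has $\|\eta z\|_\infty\le4hr$. Then \eqref{eq:round} gives $\|Bx-t\|_\infty\le5hr$, and so $\dist(t,\mathcal L)\le5h\sqrt N\,r$.

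\emph{Making the system sparse.} Introduce an unknown $\xi_1$, and let $\xi_1=1$ be the first equation. In particular, every solution will have height at least $1$. Using $\xi_1$, each of the $N$ equations takes the form $\sum_ja_ju_j=0$, with at most $K_0+1$ unknowns $u_j$. Write $a_j=\sum_{l<W}2^la_{jl}$, where $a_{jl}\in\{0,\pm1\}$ and $W=O(N)$. Replace the equation by
\begin{equation}\label{eq:carry}
\sum_ja_{jl}u_j+g_l-g_{l+1}-g_{l+1}=0\qquad(0\le l<W),
\end{equation}
where $g_1,\dots,g_{W-1}$ are new unknowns and $g_0=g_W=0$.

Multiplying \eqref{eq:carry} by $2^l$ and summing recovers the old equation. Conversely, a solution of the old equation extends by $g_l=2^{-l}\sum_{m<l}2^m\sum_ja_{jm}u_j$. This is an integer because the sum over all $m<W$ vanishes. It has absolute value at most $K_0+1$ when all $|u_j|\le1$.

Finally, each equation \eqref{eq:carry} has the form $\pm v_1\pm\dots\pm v_m=0$ with $m\le K_0+4$. Replace it by the equations $s_1=\pm v_1$, $s_i=s_{i-1}\pm v_i$ for $2\le i\le m$, and $s_m=0$, in new unknowns $s_i$. When all $|u_j|\le1$, these partial sums have absolute value at most $\beta:=4(K_0+1)$. Delete empty equations and unknowns that occur nowhere. The result is a sparse system with $O(NWK_0)=O(N^4)$ equations and unknowns, and it has both properties.
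\end{proof}

\section{Impossibility results for approximation}\label{sec:imposs}

Throughout this section, $A\xi=e_1$ is a system produced by Lemma \ref{lem:sparse}, and $h\ge2$ is an integer. We build pairs of spaces that are close if there is a solution of height at most $\beta$, and far apart if there is none of height at most $h$.

\subsection{Finite spaces}

Multiply the odd primes in increasing order until the product first reaches $2\sqrt h$, and call this product $Q_1$. Starting from the next prime, form $Q_2$ in the same way. Put $q=Q_1Q_2\ge4h$. If $P$ is the largest prime used, then $q\le4hP^2$. Chebyshev's estimate gives $\log q=\Omega(P)$, so $P=O(\log h)$.

For $a\in\Z_q$, let $|a|_q$ be the least absolute value of an integer representing $a$. For $u\in\Z_{Q_1}$ and $u'\in\Z_{Q_2}$, let $\langle u,u'\rangle\in\Z_q$ be the element with these two residues. Let $S_j=\{i:A_{ji}\ne0\}$.

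\begin{definition}[\textbf{The spaces $X$ and $Y$}]
For $c\in\{0,e_1\}$, let $X_c$ be the disjoint union of the following sets, called \emph{fibers}:
\begin{itemize}
\item a copy $U_{i,s}$ of $\Z_{Q_s}$, for each $i\le K$ and $s\in\{1,2\}$;
\item the set $W_{j,\ell}=\{w\in\Z_\ell^{S_j}:\sum_{i\in S_j}A_{ji}w_i=c_j\}$, for each $j\le M$ and each prime $\ell\mid q$.
\end{itemize}
Put $X=X_0$ and $Y=X_{e_1}$. Their fibers have the same names and sizes, so $|X|=|Y|=:n$.

The \emph{color} of a pair of distinct points is the unordered pair of the names of their fibers. If the points are $u\in U_{i,s}$ and $w\in W_{j,\ell}$ with $i\in S_j$ and $\ell\mid Q_s$, then the color also records the residue $u-w_i$ modulo $\ell$. Number the colors occurring in $X$ or $Y$ by distinct integers in $[1,n^2]$, and let $\col(x,x')$ be the number of the color of a pair.

Put $f(u,u')=f(u',u)=|\langle u,u'\rangle|_q$ when $u\in U_{i,1}$ and $u'\in U_{i,2}$ for the same $i$, and put $f=0$ on all other pairs. With $\Lambda=n^2q$ and $\Delta=6n^3\Lambda$, the distance between distinct points of $X$, or of $Y$, is
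$$d(x,x'):=\Delta+\Lambda\cdot\col(x,x')+f(x,x').$$
Both spaces carry the uniform measure.
\end{definition}

Since $|W_{j,\ell}|\le\ell^2$, we have
\begin{equation}\label{eq:size}
\sqrt h\le n\le4KP\sqrt h+MP^3=O(N^4\sqrt h\log h).
\end{equation}
This is the reason for using small primes: an equation imposed directly modulo $Q_s$ would need $Q_s^2$ points. As $q\le n^2$, all distances are integers of size $n^{O(1)}$.

\begin{lemma}\label{lem:euclid}
The spaces $X$ and $Y$ are metric spaces that embed isometrically in Euclidean space.
\end{lemma}

\begin{proof}
All nonzero distances lie in $[\Delta,\Delta+\Delta/(3n)]$, which gives the triangle inequality. It also gives $0\le d(x,x')^2-\Delta^2\le\Delta^2/n$ for $x\ne x'$. Hence, for real numbers $a_x$ with sum zero,
$$\sum_{x,x'}a_xa_{x'}d(x,x')^2\le-\Delta^2\sum_xa_x^2+\frac{\Delta^2}{n}\Big(\sum_x|a_x|\Big)^2\le0.$$
By Schoenberg's theorem \cite{Scho}, this condition characterizes the finite subsets of Euclidean space.
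\end{proof}

The next two lemmas show that good alignments and short solutions determine each other. We identify a bijection with its graph.

\begin{lemma}\label{lem:yes}
If there is a solution $\xi$ of height at most $\beta$, then some bijection $\sigma:X\to Y$ has $\dis(\sigma)\le\beta$.
\end{lemma}

\begin{proof}
Let $\sigma$ add $\xi_i$ on $U_{i,s}$ and add $(\xi_i)_{i\in S_j}$ on $W_{j,\ell}$. Since $A\xi=e_1$, it maps each fiber of $X$ onto the fiber of $Y$ with the same name. It preserves each residue $u-w_i$, and hence every color. It changes $f$ by at most $\max_{a,i}\big||a+\xi_i|_q-|a|_q\big|\le\beta$.
\end{proof}

\begin{lemma}\label{lem:no}
Suppose that there is no solution of height at most $h$. Then every bijection $\sigma:X\to Y$ satisfies
$$\dis(\sigma)\ge h\qquad\text{and}\qquad\sum_{x,x'\in X}|d_X(x,x')-d_Y(\sigma x,\sigma x')|\ge h^2.$$
Consequently, $\dgh(X,Y)\ge h/2$ and $\dgw{1}(X,Y)\ge h^2/(6n^2)$.
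\end{lemma}

The bound on the sum uses an elementary estimate, which is proved in the appendix.

\begin{claim}\label{clm:circle}
For $q\ge4$ and $s\in\Z_q$, we have $\sum_{a\in\Z_q}\big||a+s|_q-|a|_q\big|\ge q|s|_q/8$.
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:no}]
If $\sigma$ changes the color of a pair, then it changes its distance by at least $\Lambda-q/2\ge n^2q/2\ge h^2$, and both bounds hold. Suppose then that $\sigma$ preserves colors.

There are at least three fibers. Given $x$ in a fiber $F$, choose points in two other fibers $F'$ and $F''$. The name of the fiber of $\sigma x$ lies in both $\{F,F'\}$ and $\{F,F''\}$. So $\sigma$ preserves the names of fibers.

Let $i\in S_j$ and $\ell\mid Q_s$. Preservation of colors gives
$$\sigma(u)-u\equiv\sigma(w)_i-w_i\pmod\ell\qquad\text{for all }u\in U_{i,s},\ w\in W_{j,\ell}.$$
The left side does not depend on $w$ or $j$, and the right side does not depend on $u$. So both sides equal a residue $\xi_{i,\ell}$. This residue is defined for every $i$, because $A$ has no zero column. Let $\xi_i$ be the integer in $(-q/2,q/2)$ that is congruent to $\xi_{i,\ell}$ modulo each prime $\ell\mid q$.

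Since $q$ is squarefree, $\sigma$ adds $\xi_i$ on both $U_{i,1}$ and $U_{i,2}$. Subtracting the equations satisfied by $w$ and $\sigma(w)$ shows that $A\xi\equiv e_1$ modulo every $\ell$, and hence modulo $q$. If $\|\xi\|_\infty\le h$, then the entries of $A\xi-e_1$ have absolute value at most $3h+1<q$, so they vanish. This is excluded, and therefore $|\xi_i|>h$ for some $i$.

As $(u,u')$ ranges over $U_{i,1}\times U_{i,2}$, the element $a=\langle u,u'\rangle$ ranges over $\Z_q$. The map $\sigma$ changes the distance of this pair by $|a+\xi_i|_q-|a|_q$. Taking $a=0$ gives $\dis(\sigma)\ge h$. Counting each pair in both orders, Claim \ref{clm:circle} shows that the sum is at least $qh/4\ge h^2$.

A correspondence that is not a bijection has distortion at least $\Delta\ge h$. This gives the bound on $\dgh$. The bound on $\dgw{1}$ follows from Lemma \ref{lem:perm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
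Let $h=(2N)^a$ for an integer constant $a$, and let $\gamma=5h\sqrt N$. The spaces $X$ and $Y$ can be built in polynomial time, and by Lemma \ref{lem:euclid} they have the stated properties.

If $\dist(t,\mathcal L)\le r$, then Lemmas \ref{lem:sparse} and \ref{lem:yes}, with \eqref{eq:chain}, give $\mathbf d(X,Y)\le\beta/2$. If $\dist(t,\mathcal L)>\gamma r$, then Lemmas \ref{lem:sparse} and \ref{lem:no}, with \eqref{eq:chain} and $h\le n^2$, give $\mathbf d(X,Y)\ge h^2/(6n^2)$. By \eqref{eq:size}, $h=\Omega(n^2/(N^8\log^2n))$. So the ratio of the two bounds is
\begin{equation}\label{eq:gap}
\frac{h^2}{3\beta n^2}=\Omega\Big(\frac{n^2}{N^{18}\log^4n}\Big).
\end{equation}
Also by \eqref{eq:size}, $N\le n^{2/a}$ and $n\ge2^{a/2}$. If $a$ is large enough in terms of $\epsilon$, the ratio therefore exceeds $n^{2-\epsilon}$ for every $N$. An $n^{2-\epsilon}$-approximation then distinguishes the two cases.
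\end{proof}

\begin{Remark}
Under a stronger assumption the bound is tight up to a polylogarithmic factor. For $h=2^{\lceil N^{1/3}\rceil}$ we have $\log n=\Theta(N^{1/3})$, and \eqref{eq:gap} becomes $\Omega(n^2/\log^{58}n)$. So a polynomial time $(n^2/\log^{59}n)$-approximation would solve $\CVP_\gamma$ for $\gamma=2^{O(N^{1/3})}$ in time $2^{O(N^{1/3})}$ times a polynomial in the input length. Block reduction \cite{Schn} takes time $2^{N^{2/3+o(1)}}$ to reach this factor.
\end{Remark}

\subsection{Metric trees}

In a tree, we represent an unknown by a sequence of slowly changing subtrees. Its value is the amount by which an alignment shifts the sequence.

All our trees are rooted. We write $|x|$ for the distance from $x$ to the root, and call it the \emph{depth} of $x$. For leaves $x,x'$, the number
$$(x|x'):=\tfrac12\big(|x|+|x'|-d(x,x')\big)$$
is the length of the common part of their paths to the root. A \emph{leg} is an edge from the root to a leaf. A \emph{broom} is a stem that starts at the root, with several pendant edges at its far end. If the stem has length zero, the broom is a collection of legs.

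\begin{definition}[\textbf{The trees $T_0$ and $T_1$}]
For $i\le K$, let $\alpha^i$ list the rows $j$ with $A_{ji}=-1$, and let $\omega^i$ list the rows $j$ with $A_{ji}=1$. Pad both lists with zeros to length $M+i$, and sort them in nondecreasing order. For an integer $\tau$, put
$$u(\tau)=\min\{h,\max\{0,\tau\}\},\qquad s(\tau)=\max\{0,\,h-|\tau-u(\tau)|\}.$$
The broom $F_i(\tau)$ has a stem of length $s(\tau)$ and $M+i$ leaves. Its $\nu$-th leaf has depth
$$(\alpha^i_\nu+3)h+u(\tau)(\omega^i_\nu-\alpha^i_\nu),$$
and has \emph{label} $\alpha^i_\nu$ if $\tau\le h/2$ and label $\omega^i_\nu$ otherwise.

For $c\in\{0,1\}$, the tree $T_c$ is obtained by joining the following at the root:
\begin{itemize}
\item the brooms $F_i(\tau)$ for all $i\le K$ and $-2h\le\tau\le3h$;
\item one leg of length $(c+3)h$, whose leaf has label $c$;
\item two legs of length $L=(M+5)h$, whose leaves are unlabeled and are called \emph{anchors}.
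\end{itemize}
\end{definition}

Labels are used only in the analysis. The following properties are immediate from the definition.
\begin{enumerate}
\item[(a)] Labeled leaves have depth in $[3h,(M+3)h]$. Pendant edges have length at least $2h$, so distinct leaves are at least $4h$ apart.
\item[(b)] A leaf with label $j$ has depth $(j+3)h$, unless it lies in a broom whose stem has length $h$.
\item[(c)] For $j\ge1$, the multiplicity of $j$ in $\omega^i$ minus its multiplicity in $\alpha^i$ is $A_{ji}$. In particular, $\alpha^i\ne\omega^i$.
\item[(d)] Every broom has at least two leaves. Their number determines $i$, and their depths are nondecreasing in $\nu$.
\end{enumerate}

\begin{lemma}\label{lem:treeyes}
If there is a solution $\xi$ of height at most $\beta$, and $\beta\le h$, then $\dgh(T_0,T_1)\le2M\beta$.
\end{lemma}

\begin{proof}
Match the leaves of $F_i(\tau)$ in $T_0$, in order, with those of $F_i(\tau+\xi_i)$ in $T_1$ whenever both brooms exist. Match the anchors of $T_0$ with those of $T_1$.

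Since $|\xi_i|\le h$, the unmatched brooms have stems of length zero. If $\xi_i>0$, there remain $\xi_i$ brooms labeled $\omega^i$ in $T_0$ and $\xi_i$ brooms labeled $\alpha^i$ in $T_1$. If $\xi_i<0$, there remain $|\xi_i|$ brooms in each tree, with the two lists exchanged. By (c), for $j\ge1$ the number of unmatched leaves with label $j$ in $T_0$, minus the number in $T_1$, is $(A\xi-e_1)_j=0$. The trees have equally many leaves, so the numbers also agree for $j=0$. We match the remaining leaves by label.

The functions $u$ and $s$ are $1$-Lipschitz. Using (b), we have therefore obtained a bijection $\phi$ of leaves that changes every depth and every product $(x|x')$ by at most $M\beta$.

For a leaf $x$ and $z\ge0$, let $x[z]$ be the point of depth $\min\{z,|x|\}$ on the path from the root to $x$. If $x[z]$ and $x'[z']$ have depths $m$ and $m'$, then their distance is $m+m'-2\min\{m,m',(x|x')\}$. Hence the pairs $(x[z],\phi(x)[z])$ form a correspondence of distortion at most $4M\beta$.
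\end{proof}

For the converse, we count the brooms that an alignment carries across the middle of each sequence.

\begin{lemma}\label{lem:treeno}
If $\dgh(T_0,T_1)<h/64$, then there is a solution of height at most $h$.
\end{lemma}

\begin{proof}
Fix a correspondence of distortion at most $\delta:=h/32$.

\emph{Matching the leaves.} Let $x$ be a leaf of $T_0$ and $y$ a partner of $x$. We claim that $y$ is within $2\delta$ of a leaf; a similar argument appears in \cite{AFN}. Otherwise there are points $y_1,y_2$ at distance $2\delta$ from $y$ and $4\delta$ from each other. Their partners $x_1,x_2$ are at distances in $[\delta,3\delta]$ from $x$, so by (a) they lie on the pendant edge of $x$. Then $d(x_1,x_2)\le2\delta<4\delta-\delta$, a contradiction.

Choosing such a leaf for every $x$ gives a map $\phi$ between the leaves that changes distances by at most $5\delta$. It is injective by (a), and hence bijective. The anchors are at distance $2L$, and every other pair of leaves is at distance at most $2L-2h$. So $\phi$ maps anchors to anchors. The depth of a labeled leaf is its distance to an anchor minus $L$. On labeled leaves, $\phi$ therefore changes depths by at most $5\delta$ and products by at most $15\delta/2$. Both bounds are smaller than $\kappa:=h/4$.

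\emph{Matching the brooms.} Call a broom $F_i(\tau)$ of $T_0$ \emph{tall} if $s(\tau)>2\kappa$. The images of its leaves have pairwise products greater than $\kappa$. So they lie in a single broom of $T_1$, whose stem is longer than $\kappa$. The preimages of the leaves of that broom have positive pairwise products, so they all lie in $F_i(\tau)$. By (d), $\phi$ thus maps the leaves of $F_i(\tau)$ onto those of some $F_i(\tau')$, with the same $i$.

If a bijection between two lists of numbers moves each entry by at most $\kappa$, then the sorted lists differ by at most $\kappa$ in each position. By (c) and (d), it follows that
\begin{equation}\label{eq:u}
|u(\tau)-u(\tau')|\le\kappa.
\end{equation}

Now let $x$ be a labeled leaf of $T_0$ that is not in a tall broom. Its products with the other labeled leaves are at most $2\kappa$, so those of $\phi(x)$ are at most $3\kappa<h$. Thus neither $x$ nor $\phi(x)$ lies in a broom with a stem of length $h$. Their depths differ by less than $h$, so by (b) they have the same label.

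\emph{Counting.} Let $\xi_i$ be the number of tall brooms $F_i(\tau)$ with $\tau\le h/2<\tau'$, minus the number with $\tau'\le h/2<\tau$. By \eqref{eq:u}, every broom counted here has $h/4\le\tau\le3h/4$. So $|\xi_i|\le h$. All other tall brooms keep their list of labels under $\phi$.

By (c), for $j\ge1$ the number of leaves with label $j$ in $T_1$, minus the number in $T_0$, is therefore $(A\xi)_j$. By construction this difference is $(e_1)_j$. Hence $A\xi=e_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Let $h=(2N)^a$ and $\gamma=5h\sqrt N$, where the integer constant $a$ is large enough that $h\ge\beta$. By Lemmas \ref{lem:sparse}, \ref{lem:treeyes} and \ref{lem:treeno}, the two cases of $\CVP_\gamma$ give $\dgh(T_0,T_1)\le2M\beta$ and $\dgh(T_0,T_1)\ge h/64$. The ratio of these bounds is $\Omega(h/N^6)$.

Each tree has $O(K(M+K)h)=O(N^8h)$ vertices. Its edge lengths are integers of size $O(N^4h)$, so subdividing it into unit edges gives $O(N^{12}h^2)$ vertices and leaves the metric space unchanged. If $a$ is large enough in terms of $\epsilon$, then the ratio exceeds $n^{1-\epsilon}$ before the subdivision and $n^{1/2-\epsilon}$ after it.
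\end{proof}

\section{Discussion}\label{sec:disc}

Sketching two spaces at a common scale reduces their approximate comparison to an exact isomorphism test, at a cost of $O(n^2)$ in accuracy. Any polynomial improvement of this factor would give an efficient algorithm for a lattice problem that is believed to be hard. Better worst-case guarantees must therefore use additional structure. Being a subset of a Euclidean space of unrestricted dimension does not help, and being a tree lowers the exponent from $2$ to exactly $1$.

Three questions remain. We have not determined the largest factor for which the problem is NP-hard. Our algorithm for mm-spaces depends on the common denominator of the masses, and we do not know the best factor in terms of the number of points when the masses are arbitrary. Finally, our Euclidean examples have large dimension, so they say nothing about point clouds in $\mathbb R^3$.

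\appendix
\section{Proofs}

\begin{proof}[Proof of Claim \ref{clm:circle}]
By symmetry we may take $0\le s\le q/2$. Let $I_j=\{a\in\Z_q:|a|_q\le j\}$. The number $\big||a+s|_q-|a|_q\big|$ counts the integers $j\ge0$ for which exactly one of $a$ and $a+s$ lies in $I_j$. So the sum in the claim equals $\sum_{j\ge0}|I_j\,\triangle\,(I_j-s)|$.

If $m=2j+1\le q$, then $I_j$ is an arc with $m$ elements, and this symmetric difference has $2\min\{m,q-m,s\}$ elements. This is clear for $m\le q/2$, and follows for larger $m$ by taking complements. The value is at least $s$ whenever $q/4\le m\le3q/4$. That interval contains at least $\lfloor q/4\rfloor\ge q/8$ odd integers, which proves the claim.
\end{proof}

\end{document}
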